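# Vortex dipoles follow geodesics: a proof by one difference quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura's conjecture, now a theorem, says that a pair of opposite point vortices on a surface moves along a geodesic in the limit of zero separation. We give a short proof for every closed oriented Riemannian surface, with arbitrary circulations around the handles. The rescaled vortex equations are written exactly in terms of one difference quotient. They are then visibly smooth in the separation, and at separation zero they are the geodesic equations. Convergence of trajectories, with a rate, follows from smooth dependence of ODEs on parameters.

## 1. Introduction

### Known results

Kimura [10] conjectured that vortex dipoles follow geodesics, and proved it in constant curvature. I know of three proofs for variable curvature.

* **Boatto and Koiller** [3, 11] split the Hamiltonian into the logarithm of the distance and a remainder, and analyse the equations in Gauss geodesic coordinates. Their model omits the harmonic part of the flow, which is present in positive genus (see [8]).

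* **Gustafsson** [9, Theorem 7.1] treats every genus, with circulations. He expands the Green function, the Robin function, the metric and the symplectic form in a conformal coordinate. He then obtains the geodesic equation from the leading terms by elimination. He leaves convergence of trajectories open.

* **Drivas, Glukhovskiy and Khesin** [5] prove convergence of trajectories, and show that slightly unequal vortices follow magnetic geodesics. Their proof is written for surfaces of genus zero embedded in $\mathbb R^3$, with a remark on higher genus. It uses a series of remainder estimates to derive an approximate second-order equation for the centre of the pair.

More recently, Bartsch and Pistoia [2] constructed periodic dipoles near nondegenerate closed geodesics, using a fourth-order expansion of the squared distance.

The symplectic explanation of the theorem is also known: near the diagonal, $M\times M$ resembles $T^*M$ and the Hamiltonian resembles $\log|p|$. This idea, and the centre–arrow variables used below, are due to Boatto and Koiller [3, 11]. A proof sketch along these lines, based on the Weinstein neighbourhood theorem, is given in [5, §4]. To make it a proof, one must control the error in both resemblances, together with derivatives, where the Hamiltonian is singular.

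### What is new

The contribution is the proof in §3. It replaces expansions and remainder estimates by one exact formula, (5), applied to the area form, to a conformal coordinate and to the harmonic potentials. It needs no curvature, Christoffel symbols, Jacobi fields, embedding or normal form theorem. The required regularity of the Green function is proved in a few lines.

Two classical ideas lie behind (5). The rescaling is that of Connes's tangent groupoid [4], and the limit of the difference quotient is the tangent lift of a form [7]. No result from either theory is assumed.

The proof gives Gustafsson's theorem in full. It also gives convergence of trajectories in every genus, with a uniform error bound that shows the dependence on the circulations. I have not seen that bound stated elsewhere.

## 2. The theorem

### The vortex pair

Let $M$ be a closed connected oriented surface of genus $\mathfrak g$ with a smooth Riemannian metric. Write $\sigma$ for the area form, $V$ for the area, and $J$ for rotation by $+90^\circ$.

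Let $G$ be the Green function. We use only its basic properties [1, Ch. 4]: it is symmetric, it is smooth off the diagonal, it is $O(1+|\log\operatorname{dist}|)$, and
$$-\Delta G(\cdot,y)=\delta_y-1/V .$$
The Robin function is
$$R(x)=\lim_{y\to x}\Big(G(x,y)+\frac1{2\pi}\log\operatorname{dist}(x,y)\Big).$$
Step 2 below shows that it exists and is smooth.

Place vortices of strengths $\Gamma\ne0$ and $-\Gamma$ at nearby points $x$ and $y$. As in [9, §7], their velocity $\xi=(\dot x,\dot y)$ is defined by $i_\xi\Omega=d\mathcal H$, where
$$
\Omega=\Gamma(\sigma_x-\sigma_y),\qquad
\mathcal H=\frac{\Gamma^2}{2}\big(R(x)+R(y)-2G(x,y)\big)+\frac12\Big\|c+\Gamma\int_y^x\theta\Big\|^2 .
\tag{1}
$$

The last term is the energy of the harmonic part of the flow, and is absent in genus zero. Its ingredients are as follows.

* The constant vector $c\in\mathbb R^{2\mathfrak g}$ lists the circulations along a homology basis, represented by cycles that do not pass between the vortices.
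* $\theta$ is a vector of $2\mathfrak g$ harmonic one-forms, integrated along the shortest geodesic from $y$ to $x$.
* The norm comes from a fixed inner product $\langle\cdot,\cdot\rangle$ on $\mathbb R^{2\mathfrak g}$, given by the period matrix.

The appendix specifies $\theta$ and the norm. The proof uses only that $\theta$ is smooth and closed.

### Rescaling

For $(q,p)\in T^*M$ define $u\in T_qM$ by
$$p=\sigma(\cdot,u),\qquad\text{equivalently}\qquad u=Jp^\sharp .$$
Thus $|u|=|p|$. We describe the pair by its centre $q$ and its axis $u$:
$$
x=x_\varepsilon(q,p)=\exp_q(\varepsilon u/2),\qquad
y=y_\varepsilon(q,p)=\exp_q(-\varepsilon u/2).
\tag{2}
$$

Let $N=\{\frac12<|p|<2\}\subset T^*M$, and let $\varepsilon_0$ be half the injectivity radius. For $0<|\varepsilon|<\varepsilon_0$, the map (2) is a diffeomorphism from $N$ onto the set of pairs with $|\varepsilon|/2<\operatorname{dist}(x,y)<2|\varepsilon|$.

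Rescale time and circulations by
$$
s=\frac{\Gamma t}{2\pi\varepsilon},\qquad \mu=\frac{2\pi\varepsilon}{\Gamma}\,c .
\tag{3}
$$
In the variables (2) and the time $s$, the vortex equations become a vector field on $N$. We shall see that it depends only on $\varepsilon$ and $\mu$. We call it $X_{\varepsilon,\mu}$ and treat $\varepsilon$ and $\mu$ as independent parameters. The dipole limit, $\varepsilon\to0$ with $\Gamma$ and $c$ fixed, has $(\varepsilon,\mu)\to(0,0)$.

Let $X_{\rm geo}$ be the generator of the geodesic flow on $T^*M$. It is the Hamiltonian vector field of $\frac12|p|^2$ for the form $\sum dq^i\wedge dp_i$.

**Theorem.**

**(a) The equations.** *The field $X_{\varepsilon,\mu}$ extends to $\varepsilon=0$, jointly smoothly in $(q,p,\varepsilon,\mu)$. It is even in $\varepsilon$, and*
$$X_{0,0}=|p|^{-2}X_{\rm geo}.$$

**(b) The trajectories.** *For every $T>0$ there are $\delta,C>0$, independent of $\Gamma$, $c$ and the initial positions, with the following property. Suppose the vortices start at distance $\varepsilon>0$, and $\varepsilon^2+\|\mu\|\le\delta$. Let $\gamma$ be the unit-speed geodesic with $\gamma(0)=q(0)$ and $J\gamma'(0)=u(0)$. Then the motion exists for $|s|\le T$, and on this interval*
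$$q(s),\ q'(s),\ u(s)\quad\text{are within}\quad C(\varepsilon^2+\|\mu\|)\quad\text{of}\quad\gamma(s),\ \gamma'(s),\ J\gamma'(s),$$
*respectively. Distances in $TM$ refer to any fixed Riemannian metric on $TM$.*

**(c) Gustafsson's formulation.** *Let $z$ be a conformal coordinate in which the metric is $\lambda|dz|$, and put $r=2\,\partial_z\log\lambda$. In the dipole limit, with $q(0)$ and $u(0)$ fixed, the centre $w=\frac12(z(x)+z(y))$ converges with all its $s$-derivatives. In any regular parameter $\tau$, the limit satisfies*
$$
\frac{d}{d\tau}\arg\frac{dw}{d\tau}+\operatorname{Im}\Big(r(w)\frac{dw}{d\tau}\Big)=0 .
\tag{4}
$$
*The limiting axis of the dipole is perpendicular to $dw/d\tau$.*

## 3. Proof

### Step 1. The difference quotient

Write $q$ also for the projection $T^*M\to M$. Let $\phi_\tau$ be the geodesic flow of $TM$, transferred to $T^*M$ by the identification $p\leftrightarrow u$, and let $S$ be its generator. This flow moves along the axis of the pair:
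$$dq(S)=u,\qquad x_\varepsilon=q\circ\phi_{\varepsilon/2},\qquad y_\varepsilon=q\circ\phi_{-\varepsilon/2}.$$

For a smooth function or form $\alpha$ on $M$, the fundamental theorem of calculus gives
$$
D_\varepsilon\alpha:=\frac{x_\varepsilon^*\alpha-y_\varepsilon^*\alpha}{\varepsilon}
=\int_{-1/2}^{1/2}\phi_{\varepsilon\tau}^*\big(\mathcal L_S\,q^*\alpha\big)\,d\tau .
\tag{5}
$$
The right side is smooth and even in $\varepsilon$, including at $\varepsilon=0$, where it equals $\mathcal L_S\,q^*\alpha$. If $\alpha$ is only locally defined, (5) holds wherever the segment from $y$ to $x$ lies in its domain.

For a function $f$ we have $\mathcal L_S\,q^*f=df(u)$. For the area form, the definition of $u$ says that $i_S\,q^*\sigma=-\sum p_i\,dq^i$. Cartan's formula $\mathcal L_S=d\,i_S+i_S\,d$ and $d\sigma=0$ now give
$$
D_0f=df(u),\qquad D_0\sigma=\sum dq^i\wedge dp_i .
\tag{6}
$$

### Step 2. The Green function

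Let $B$ be a disc with a conformal coordinate $z$ and metric $\lambda|dz|$. On $B\times B$ put
$$k(x,y)=2\pi G(x,y)+\log|z(x)-z(y)| .$$
This function is symmetric, locally integrable, and smooth off the diagonal.

Let $\Delta_1$ and $\Delta_2$ be the Euclidean Laplacians in $z(x)$ and $z(y)$. The point masses coming from the two terms of $k$ cancel, so $\Delta_1k=2\pi\lambda(x)^2/V$ as distributions. By symmetry,
$$(\Delta_1+\Delta_2)\,k=\frac{2\pi}{V}\big(\lambda(x)^2+\lambda(y)^2\big).$$
By Weyl's lemma, a distribution on an open subset of $\mathbb R^4$ with smooth Laplacian is smooth. Hence $k$ extends smoothly across the diagonal.

Since $\operatorname{dist}(x,y)/|z(x)-z(y)|\to\lambda(x)$ as $y\to x$, we also obtain
$$
2\pi R(x)=k(x,x)+\log\lambda(x).
\tag{7}
$$
In particular, $R$ exists and is smooth.

### Step 3. The equations

By the definition of $D_\varepsilon$, the map (2) pulls $\Omega$ back to $\Gamma\varepsilon\,D_\varepsilon\sigma$. The time change (3) multiplies $\xi$ by $2\pi\varepsilon/\Gamma$. So the vortex equations are exactly
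$$
i_X\,D_\varepsilon\sigma=dh_{\varepsilon,\mu},
\tag{8}
$$
where $h_{\varepsilon,\mu}$ is $2\pi\mathcal H/\Gamma^2$ up to an additive constant. We subtract the constant $\log|\varepsilon|+\pi\|c\|^2/\Gamma^2$. With $I=\int_y^x\theta$, this gives
$$
h_{\varepsilon,\mu}=\pi\big(R(x)+R(y)-2G(x,y)\big)-\log|\varepsilon|+\pi\|I\|^2+\langle\mu,I/\varepsilon\rangle .
$$
The only parameters here are $\varepsilon$ and $\mu$. Replacing $\varepsilon$ by $-\varepsilon$ interchanges $x$ and $y$ and changes the sign of $I$, so $h_{\varepsilon,\mu}$ is even in $\varepsilon$.

Smoothness at $\varepsilon=0$ is a local question. Work in a disc $B$ as in Step 2, and write $\theta=dU$ there. Then
$$
h_{\varepsilon,\mu}=\log|D_\varepsilon z|+F(x_\varepsilon,y_\varepsilon)+\langle\mu,D_\varepsilon U\rangle,
\tag{9}
$$
where
$$F(x,y)=\pi R(x)+\pi R(y)-k(x,y)+\pi\|U(x)-U(y)\|^2 .$$

By Step 2, $F$ is smooth and $F(q,q)=\log\lambda(q)$. By Step 1, $D_\varepsilon z$ and $D_\varepsilon U$ are smooth, and $D_0z=dz(u)\neq0$. So (9) is smooth at $\varepsilon=0$, and
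$$
h_{0,0}=\log|dz(u)|+\log\lambda(q)=\log|u|=\log|p| .
$$

The form $D_\varepsilon\sigma$ is nondegenerate on $N$. For $\varepsilon\ne0$ this holds because (2) is a diffeomorphism, and for $\varepsilon=0$ it follows from (6). Therefore (8) determines a field $X_{\varepsilon,\mu}$ that is jointly smooth and even in $\varepsilon$.

At $(\varepsilon,\mu)=(0,0)$, equation (8) reads
$$i_X\sum dq^i\wedge dp_i=d\log|p|=|p|^{-2}\,d\big(\tfrac12|p|^2\big).$$
Thus $X_{0,0}=|p|^{-2}X_{\rm geo}$, which proves (a).

### Step 4. The trajectories

Initial distance $\varepsilon$ means $|p(0)|=1$. The compact set $\Sigma=\{|p|=1\}$ is invariant under $X_{0,0}$, whose flow on $\Sigma$ is the unit-speed geodesic flow. Along that flow, $q=\gamma$ and $u=J\gamma'$.

The flow of a smooth family of vector fields has an open domain, and is smooth there in time, initial point and parameters. Our domain contains the compact set $[-T,T]\times\Sigma\times\{(0,0)\}$. It therefore contains
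$$[-T,T]\times\Sigma\times\{\varepsilon^2+\|\mu\|\le\delta\}$$
for some $\delta>0$.

On this compact set, $q(s)$, $q'(s)$ and $u(s)$ are smooth in all variables and even in $\varepsilon$. Hence their $\varepsilon$-derivatives are uniformly $O(|\varepsilon|)$, and their $\mu$-derivatives are bounded. Integrating from $(0,0)$ to $(\varepsilon,\mu)$ proves (b).

For (c), the functions $w$ and $(z(x)-z(y))/\varepsilon=D_\varepsilon z$ are smooth in $(q,p,\varepsilon)$. Along the flow they therefore converge, with all $s$-derivatives, on compact time intervals during which $\gamma$ lies in the chart. Their limits are
$$w=z(\gamma)\qquad\text{and}\qquad dz(J\gamma')=i\,w' .$$
The second formula says that the axis is perpendicular to the velocity.

In a conformal coordinate the geodesic equation is $w''+r(w)\,w'^2=0$. Dividing by $w'$ and taking imaginary parts gives (4) for $\tau=s$. A change of parameter multiplies both terms of (4) by $ds/d\tau$, so (4) holds in every regular parameter. ∎

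## 4. Remarks

**The error bound is sharp.** For fixed $\Gamma$ and $c$, the error in (b) is $O(\varepsilon)$. It is $O(\varepsilon^2)$ when $c=0$, in particular in genus zero. With the time scale (3), neither term of the bound can be improved.

* On the unit sphere, $G=-\frac1{2\pi}\log\sin(\operatorname{dist}/2)+\text{const}$ and $R$ is constant. The centre runs along a great circle with speed $(\varepsilon/2)/\sin(\varepsilon/2)=1+\varepsilon^2/24+\cdots$.

* On a flat torus, $h_{\varepsilon,\mu}$ is independent of $q$, so $p$ is constant. The last term of (9) is $\langle\mu,\theta(u)\rangle$. It adds to $q'$ a constant drift of size comparable to $\|\mu\|$, which can point in any direction.

The second example also shows that, if $\Gamma$ is scaled with $\varepsilon$, the condition $\varepsilon c/\Gamma\to0$ cannot be dropped.

**Unequal strengths.** The same proof gives the magnetic limit of [5]. Take genus zero, fix $\beta\in\mathbb R$, and let $\Gamma_1=\Gamma(1+\beta\varepsilon)$ and $\Gamma_2=-\Gamma(1-\beta\varepsilon)$. The system is
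$$\Omega=\Gamma_1\sigma_x+\Gamma_2\sigma_y,\qquad
\mathcal H=\tfrac12\Gamma_1^2R(x)+\tfrac12\Gamma_2^2R(y)+\Gamma_1\Gamma_2G(x,y).$$
The form and the Hamiltonian in (8) become
$$D_\varepsilon\sigma+\beta(x_\varepsilon^*\sigma+y_\varepsilon^*\sigma)$$
and
$$(1-\beta^2\varepsilon^2)\,h_{\varepsilon,0}+2\pi\beta\varepsilon\big[(1+\beta\varepsilon)R(x)-(1-\beta\varepsilon)R(y)\big].$$
Both are smooth and even in $\varepsilon$. At $\varepsilon=0$ they equal $\sum dq^i\wedge dp_i+2\beta\,q^*\sigma$ and $\log|p|$, which define a magnetic geodesic flow on $\Sigma$. Step 4 gives convergence to this flow with error $O(\varepsilon^2)$.

## Appendix. The equations for $n$ vortices

This appendix is not used in the proof. It identifies (1) within Gustafsson's general system, and derives his explicit equations of motion [9, Theorem 5.1] in invariant form.

Fix a canonical homology basis $\alpha_j,\beta_j$, and write $\zeta[\alpha]=\oint_\alpha\zeta$. Let $\theta=(dU_{\alpha_j},dU_{\beta_j})$ be the basis of harmonic one-forms, with local primitives $U$, for which every harmonic one-form $\zeta$ satisfies
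$$
\zeta=\sum_j\big(\zeta[\beta_j]\,dU_{\alpha_j}-\zeta[\alpha_j]\,dU_{\beta_j}\big).
\tag{10}
$$

Consider vortices $w_k$ of strengths $\Gamma_k$, and circulations $c=(a,b)$. The harmonic part $\eta$ of the flow has periods
$$A_j=a_j+\sum_k\Gamma_kU_{\alpha_j}(w_k),\qquad B_j=b_j+\sum_k\Gamma_kU_{\beta_j}(w_k).$$
Put $\|(A,B)\|^2=\int_M\eta\wedge*\eta$ and $\Gamma_{\rm tot}=\sum_k\Gamma_k$. The system of [9] is
$$
\Omega=\sum_k\Gamma_k\sigma_{w_k}-\frac V{\Gamma_{\rm tot}}\sum_jda_j\wedge db_j,\qquad
\mathcal H=\mathcal H_0+\tfrac12\|(A,B)\|^2,
$$
where
$$\mathcal H_0=\tfrac12\sum_k\Gamma_k^2R(w_k)+\sum_{k<l}\Gamma_k\Gamma_lG(w_k,w_l).$$
If $\Gamma_{\rm tot}=0$, the last term of $\Omega$ is omitted and $a,b$ are constants. For a pair this is (1).

Riemann's bilinear relation [6, Ch. III] states that closed one-forms satisfy
$$\int_M\zeta\wedge\zeta'=\sum_j\big(\zeta[\alpha_j]\,\zeta'[\beta_j]-\zeta[\beta_j]\,\zeta'[\alpha_j]\big).$$
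Apply it to a variation of $\eta$ and to $*\eta$, and then use (10) for $*\eta$. This gives
$$
\begin{aligned}
d\big(\tfrac12\|(A,B)\|^2\big)
&=\sum_j\big((*\eta)[\beta_j]\,dA_j-(*\eta)[\alpha_j]\,dB_j\big)\\
&=\sum_k\Gamma_k\,(*\eta)(w_k)+\sum_j\big((*\eta)[\beta_j]\,da_j-(*\eta)[\alpha_j]\,db_j\big).
\end{aligned}
$$
We have $i_v\sigma=*v^\flat$, and $**=-1$ on one-forms. Comparing coefficients in $i_\xi\Omega=d\mathcal H$ therefore yields
$$
\dot w_k^{\,\flat}=\eta(w_k)-\frac1{\Gamma_k}*d_{w_k}\mathcal H_0,\qquad
\dot a_j=\frac{\Gamma_{\rm tot}}V\oint_{\alpha_j}*\eta,\qquad
\dot b_j=\frac{\Gamma_{\rm tot}}V\oint_{\beta_j}*\eta .
$$
These are the equations of [9, Theorem 5.1], where they are written in a conformal coordinate and in terms of the period matrix.
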